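\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\spt}{spt}

\begin{document}

\title[Compactness of $\delta$-stable minimal hypersurfaces]{A Short Proof of the Regularity and Compactness Theorem for $\delta$-Stable Minimal Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the regularity and compactness theorem of Hong, Li and Wang for immersed $\delta$-stable minimal hypersurfaces in $\R^{n+1}$, where $n\ge3$ and $\delta>\frac{n-2}{n}$. The mean value inequality takes the place of De Giorgi iteration, and no tilt estimate or analysis near flat cones is needed. The proof also allows initial singular sets of locally finite $\cH^{n-4+4/n}$-measure, the endpoint left out of the original statement.
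\end{abstract}

\maketitle

\section{Introduction}

Let $M^n$ be a two-sided minimal hypersurface immersed in $\R^{n+1}$, with second fundamental form $A$. For $\delta>0$, one calls $M$ \textit{$\delta$-stable} when
\begin{equation}\label{eq:stable}
\delta\int_M|A|^2\varphi^2\le\int_M|\nabla\varphi|^2\qquad\text{for all }\varphi\in C_c^\infty(M).
\end{equation}
Ordinary stability is the case $\delta=1$.

For stable immersions with bounded area, curvature estimates are due to Schoen--Simon--Yau \cite{SSY} when $n\le5$ and to Bellettini \cite{Bel} when $n=6$. Schoen--Simon \cite{SS} proved a regularity and compactness theorem for stable embeddings in every dimension. Building on Bellettini's method, Hong--Li--Wang \cite{HLW} obtained such a theorem for $\delta$-stable immersions with $\delta>\frac{n-2}{n}$ whose singular sets have dimension less than $n-4+\frac4n$. The value $\frac{n-2}{n}$ is that of the catenoid \cite{TZ}.

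Two later works allow larger singular sets when $\delta=1$. Minter--Xiao \cite{MX} treat $\cH^{n-2}$-null singular sets by a blow-up analysis that uses the theorem of \cite{HLW} as an ingredient. Wang--Zhang \cite{WZ} study branched immersions by applying De Giorgi iteration to tilt functions adapted to flat cones. Our purpose is to simplify the proof of the theorem of \cite{HLW}, in its full range of $n$ and $\delta$. We do not address these larger singular sets.

\subsection{Regularity and Compactness Theorem}

Let $n_\delta$ be the least integer $m\ge2$ with $\frac{(m-2)^2}{4(m-1)}\ge\delta$. For example, $n_1=7$.

\begin{theorem}[Regularity and Compactness Theorem]\label{thm:main}
Let $n\ge3$, $\delta>\frac{n-2}{n}$, and let $U\subset\R^{n+1}$ be open. For each $k$, let $M_k$ be a two-sided, $\delta$-stable minimal hypersurface properly immersed in $U\setminus Z_k$, where $Z_k$ is closed in $U$ and has locally finite $\cH^{n-4+4/n}$-measure. Assume that the areas of the $M_k$ are uniformly bounded in each compact subset of $U$.

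Then a subsequence converges as varifolds to a stationary integral varifold $V$ in $U$, and there is a relatively closed set $S\subset\spt\|V\|$ with the following properties.
\begin{enumerate}[\normalfont(a)]
\item $V$ is the varifold of a two-sided, $\delta$-stable minimal hypersurface properly immersed in $U\setminus S$. Once the removable singularities of the $M_k$ are filled in, the convergence is smooth in $U\setminus S$.
\item $S$ is empty if $n<n_\delta$ and discrete if $n=n_\delta$. If $n>n_\delta$, then $\cH^{n-n_\delta+\gamma}(S)=0$ for all $\gamma>0$.
\end{enumerate}
\end{theorem}

Taking $U=B_4(0)$ and $Z_k=(\bar M_k\setminus M_k)\cap U$, and restricting the conclusion to $B_{1/4}(0)$, gives \cite[Theorem 1.1]{HLW}. The hypothesis there is $\sup_k\dim Z_k<n-4+\frac4n$, which is stronger than ours. We also recover \cite[Corollaries 1.4 and 1.5]{HLW}.

\begin{corollary}[Curvature Estimate and Bernstein Theorem]\label{cor:bernstein}
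Let $n\ge3$ and $\delta>\max\{\frac{n-2}{n},\frac{(n-2)^2}{4(n-1)}\}$. A two-sided, $\delta$-stable minimal hypersurface properly immersed in $B_4(0)$ with area at most $\Lambda$ satisfies $|A|\le C(n,\delta,\Lambda)$ in $B_{1/4}(0)$. A complete two-sided, $\delta$-stable minimal hypersurface in $\R^{n+1}$ with area at most $\Lambda R^n$ in every ball $B_R(0)$ is flat.
\end{corollary}

The Bernstein theorem without area growth in \cite[Theorem 1.7]{HLW} requires in addition a $\mu$-bubble argument, which we do not revisit.

\subsection{Idea of the proof}

The proof in \cite{HLW} has four stages: a De Giorgi iteration for truncations of a power of $|A|$; a tilt estimate that makes the curvature small near a hyperplane; a further argument near unions of half-hyperplanes; and a dimension reduction that follows the sequence $M_k$ through iterated tangent cones. We replace the first stage by a differential inequality and dispense with the second and third. The fourth is then needed only for a single hypersurface. Throughout, we put
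\[
\alpha=\frac{n-2}{n},\qquad p=2+2\alpha,\qquad\text{so that}\qquad n-p=n-4+\frac4n .
\]

The first observation concerns $u=|A|^\alpha$, which satisfies $\Delta u\ge-\alpha|A|^2u$. Since $u^{2n/(n-2)}=|A|^2$, stability and the Sobolev inequality bound the integral of $|A|^2u$ by a power of the integral of $u$. The mean value inequality for $I(r)=r^{-n}\int_{B_r}u$ thus becomes
\[
-I'(r)\le C\,I(2r)^{1+1/\alpha}.
\]
If $I$ is small at unit scale, it stays small down to $r=0$. This is the $\varepsilon$-regularity theorem.

The second observation is that one need not know in advance where its smallness hypothesis holds. Stability bounds $|A_k|$ in $L^p$. Hence the hypothesis fails at all scales only on a set $S$ of locally finite $\cH^{n-p}$-measure, and no part of $\int|A_k|^\alpha$ is lost on $S$ in the limit. This has two consequences. The limit belongs to the class we started with, and the convergence is smooth wherever the limit has bounded curvature, whatever its multiplicity or self-intersections.

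Several ingredients are borrowed. Testing stability with powers of $|A|$ goes back to \cite{SSY}, and the power $\alpha$ appears in \cite{TZ}. The use of an $\varepsilon$-regularity theorem for $|A|$, and the cut-off estimate that produces the number $n-4+\frac4n$, come from \cite{Bel,HLW}. Our first observation is in the spirit of the decay estimates for supercritical equations in \cite{Pac,Wang}. The second adapts the concentration set argument of Schoen \cite{Sch} and Choi--Schoen \cite{CS}; compare Hong--Wang \cite{HW}, where stability prevents loss of energy for harmonic maps. The classification of cones is that of Simons \cite{Sim} and \cite[Proposition 1.6]{HLW}, carried out on the link. No result of \cite{Bel,HLW,MX,WZ} is used in the proofs.

\vskip.2cm
Section \ref{sec:notation} fixes notation, lists the classical results we quote, and proves two lemmas about the singular set. Section \ref{sec:eps} contains the $\varepsilon$-regularity theorem. In Section \ref{sec:cones} we classify cones, pass to limits, and prove Theorem \ref{thm:main}.

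\section{Notation and definitions}\label{sec:notation}

Fix $n\ge3$ and $\delta>\alpha$. We write $B_r(x)$ for an open ball in $\R^{n+1}$ and $\omega_n$ for the volume of the unit ball in $\R^n$.

For $U\subset\R^{n+1}$ open, $\cM(U)$ denotes the class of proper, two-sided, $\delta$-stable minimal immersions $\iota:M^n\to U\setminus Z$ such that $Z$ is closed in $U$, and both $\cH^{n-p}(Z\cap K)$ and the area of $\iota^{-1}(K)$ are finite for every compact $K\subset U$. The manifold $M$ has no boundary and may be disconnected or empty. Since $p>2$, we have $\cH^{n-2}(Z)=0$.

Area is counted with multiplicity. We write $|M|$ for the varifold of $M$ and $\mu$ for its weight measure. For $E\subset U$, the symbol $\int_E$ means integration over $\iota^{-1}(E)$. Functions on $U$ are regarded as functions on $M$, and $\|\cdot\|_q$ is the norm of $L^q(M)$.

We define $\sing M$ as the set of points of $U$ that have no neighborhood over which $|A|$ is bounded. It is a relatively closed subset of $Z$. After Lemma \ref{lem:remove} we check that this agrees with the usual definition.

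\subsection{Classical results}

\begin{enumerate}[(F1),leftmargin=*]
\item \textit{Simons' inequality} \cite{Sim,SSY}. A minimal hypersurface of dimension $d\ge2$ in $\R^{d+1}$ ($\kappa=0$) or in $\mathbb S^{d+1}$ ($\kappa=1$) satisfies
\[
\tfrac12\Delta|A|^2=|\nabla A|^2+\kappa d|A|^2-|A|^4,\qquad |\nabla A|^2\ge\big(1+\tfrac2d\big)\big|\nabla|A|\big|^2 .
\]
For $t>0$, the smooth function $s=(|A|^2+t)^{1/2}$ therefore satisfies $s\Delta s\ge\frac2d|\nabla s|^2+\kappa d|A|^2-|A|^2s^2$. Since $\Delta s^\beta=\beta s^{\beta-2}(s\Delta s+(\beta-1)|\nabla s|^2)$, it follows that
\begin{equation}\label{eq:simons}
\Delta s^\beta+\beta|A|^2s^\beta\ge\kappa\beta d\,|A|^2s^{\beta-2}\qquad\text{if }\beta\ge\tfrac{d-2}{d}.
\end{equation}

\item \textit{The Michael--Simon inequality} \cite{MS}. Every compactly supported Lipschitz function $f$ on $M$ satisfies $\|f\|_{2/\alpha}\le C(n)\|\nabla f\|_2$. Note that $\frac2\alpha=\frac{2n}{n-2}$.

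\item \textit{The mean value inequality} \cite[\S18]{Simon}. Let $B_R(y)\Subset U$, and let $f\ge0$ be locally Lipschitz on $M$ and vanish near $Z\cap\bar B_R(y)$. Put $w_r=\frac12(r^2-|x-y|^2)^+$. For $0<s<R$, the divergence theorem for $f\,(x-y)^\top$ gives
\[
s^{-n}\int_{B_s(y)}f\le R^{-n}\int_{B_R(y)}f+\int_s^Rr^{-n-1}\int_M\langle\nabla f,\nabla w_r\rangle\,dr .
\]

\item \textit{Compactness with bounded curvature}. Let $\iota_k:M_k\to W_k$ be proper minimal immersions into open sets, and let $W$ be open. Suppose that, for large $k$, each compact $K\subset W$ lies in $W_k$ and the area and $|A_k|$ are bounded over $K$ independently of $k$. Then a subsequence converges smoothly to a proper minimal immersion $\iota:M\to W$. That is, there are embeddings $\Phi_k$ into $M_k$ of open sets exhausting $M$, such that $\iota_k\circ\Phi_k\to\iota$ locally smoothly, and for each compact $K\subset W$ there is a compact $K'\subset M$ with $\iota_k^{-1}(K)\subset\Phi_k(K')$ for large $k$. This is \cite[Theorem 1.3]{Bre}, in the version for open sets given there, combined with interior elliptic estimates and a diagonal argument. Two-sidedness and \eqref{eq:stable} pass to the limit through the maps $\Phi_k$.

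\item \textit{Tangent cones and Almgren's stratification} \cite{Simon,White}. Every blow-up sequence of a stationary integral varifold at a point of its support subconverges to a cone. The \textit{spine} of a cone is the subspace of translations that preserve it. If a stationary cone has spine $L$, its tangent cones at a point $y\notin L$ have spine containing $L\oplus\R y$. The points of the support at which every tangent cone has spine of dimension at most $\ell$ form a set of Hausdorff dimension at most $\ell$.
\end{enumerate}

\subsection{The singular set}

\begin{lemma}\label{lem:cutoff}
Let $M\in\cM(U)$.
\begin{enumerate}[\normalfont(a)]
\item The ratio $r^{-n}\mu(B_r(y))$ is nondecreasing in $r$ while $B_r(y)\Subset U$.
\item The varifold $|M|$ is stationary in $U$, and for $B_{2r}(y)\Subset U$,
\begin{equation}\label{eq:morrey}
\int_{B_r(y)}|A|^{2\alpha}\le C(n,\delta)\,r^{-2\alpha}\mu(B_{2r}(y)).
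\end{equation}
\item Let $K\subset U$ be compact. For large $j$ there are Lipschitz functions $0\le\zeta_j\le1$ on $U$, vanishing near $Z\cap K$ and equal to $1$ outside its $\frac2j$-neighborhood, such that
\[
\|\nabla\zeta_j\|_2\to0,\qquad\sup_j\int_M\big(|\nabla\zeta_j|^p+|A|^{2\alpha}|\nabla\zeta_j|^2\big)<\infty .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (a) we use Riesz kernels as barriers, as in \cite{HL}. Let $B_R(y)\Subset U$. Cover $Z\cap\bar B_R(y)$ by finitely many balls $B_{r_i}(x_i)$ centered in $Z$, with $\sum r_i^{n-2}$ as small as we please. For $\rho=|x-x_i|$, minimality gives $\Delta\rho^{2-n}=-n(n-2)\rho^{-n}(1-|\nabla\rho|^2)\le0$. Hence
\[
f=\Big(1-\sum_ir_i^{n-2}|x-x_i|^{2-n}\Big)^+
\]
is subharmonic on $M$ and vanishes on these balls. By (F3), $s^{-n}\int_{B_s(y)}f\le R^{-n}\mu(B_R(y))$ for $s<R$. As $\sum r_i^{n-2}\to0$, we have $f\to1$ pointwise on $M$, and (a) follows.

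Next cover $Z\cap K$ by finitely many balls $B_{r_i}(x_i)$ centered in $Z\cap K$, with $r_i<\frac1j$ and $\sum r_i^{n-p}\le C$. Here and below $C$ is independent of $j$. Set
\[
\zeta_j=\min_i\min\big\{1,(r_i^{-1}|x-x_i|-1)^+\big\}.
\]
Then $|\nabla\zeta_j|^q\le\sum_ir_i^{-q}\mathbf 1_{B_{2r_i}(x_i)}$ for every $q>0$, and (a) gives $\mu(B_{4r_i}(x_i))\le Cr_i^n$. Thus $\int|\nabla\zeta_j|^p\le C$ and $\int|\nabla\zeta_j|^2\le Cj^{2-p}\to0$.

Multiplying by $\zeta_j$ and letting $j\to\infty$ extends the first variation formula and \eqref{eq:stable} to Lipschitz vector fields and functions with compact support in $U$. So $|M|$ is stationary and $\delta\int_{B_r(y)}|A|^2\le r^{-2}\mu(B_{2r}(y))$. H\"older's inequality now gives \eqref{eq:morrey}. Finally, \eqref{eq:morrey} yields $\int|A|^{2\alpha}|\nabla\zeta_j|^2\le C\sum r_i^{n-2-2\alpha}\le C$.
\end{proof}

The next lemma removes the part of $Z$ near which the curvature is bounded. A statement of this kind for special Lagrangian immersions is obtained in \cite[Lemma 4.2]{Li} through curvature varifolds. Here it is enough to lift rays.

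\begin{lemma}\label{lem:remove}
Let $M\in\cM(U)$ and $W=U\setminus\sing M$. After a null set is added to $M$, the map $\iota$ extends to a proper, two-sided, $\delta$-stable minimal immersion into $W$.
\end{lemma}

\begin{proof}
Complete each component of $M$ in its intrinsic metric, extend $\iota$ by continuity, and let $\hat M$ be the part lying over $W$. By properness, $\hat M\setminus M$ is exactly the part of $\hat M$ lying over $Z$. Fix a compact $K\subset W$. Choose $\rho>0$ so that the closed $2\rho$-neighborhood of $K$ lies in $W$ and $|A|\le\frac1{6\rho}$ over it. Given $q\in M$ over $K$, take coordinates with $\iota(q)=0$ and $T_qM=\R^n$. Let $\pi$ be the projection to $\R^n$, and let $D_r\subset\R^n$ be the open ball of radius $r$ about $0$.

Let $\Omega$ be the set of $y\in D_\rho$ for which the segment $[0,y]$ lifts under $\pi\circ\iota$ to a path from $q$ along which $M$ has slope less than $1$. This set is open and star-shaped. The endpoints of the lifts define a smooth map $\sigma:\Omega\to M$ with $\iota(\sigma(y))=(y,h(y))$. On $\Omega$,
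\[
|D^2h|\le(1+|Dh|^2)^{3/2}|A|\le\tfrac1{2\rho},\qquad\text{and so}\qquad|Dh|\le\tfrac12 .
\]
By properness, a lift can therefore stop only by running into $Z$. Hence $D_\rho\setminus\Omega\subset\{\lambda\pi(z):\lambda\ge1,\ z\in Z\}$, which is $\cH^{n-1}$-null. Almost every line in any given direction misses such a set, so any two points of $\Omega$ are limits of endpoints of segments contained in $\Omega$. It follows that $h$, $Dh$ and $\sigma$ are Lipschitz on $\Omega$. Thus $h$ extends to a $C^{1,1}$, hence smooth, solution of the minimal surface equation on $D_\rho$, and $\sigma$ extends to a $2$-Lipschitz map $D_\rho\to\hat M$.

Where $\sigma$ takes values in $M$, it is a local diffeomorphism. A path in $M$ from $q$ of length $l<\rho$ therefore stays in $\sigma(\bar D_l)$: the set of times at which it lies in $\sigma(D_\rho)$ is open, and it is closed because at those times the path lies in the compact set $\sigma(\bar D_l)$. So $\sigma(D_\rho)$ contains the ball of radius $\rho$ about $q$ in $\hat M$. On this ball $\pi\circ\iota$ is a chart, in which $\iota$ is a smooth minimal graph. As $K$ and $q$ vary, these balls cover $\hat M$. Hence $\hat M$ is an immersed minimal hypersurface, and $\hat M\setminus M$ is null.

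The ball of radius $\rho/4$ about $q$ has area at least $\omega_n(\rho/8)^n$, and the ball of radius $\rho/2$ has compact closure in $\hat M$. Since area is locally finite, a maximal $\frac\rho2$-separated subset of $M\cap\iota^{-1}(K)$ is finite, so $M\cap\iota^{-1}(K)$ is relatively compact in $\hat M$. As $K$ is arbitrary and $M$ is dense, $\iota:\hat M\to W$ is proper. The unit normal extends because $|\nabla\nu|=|A|$ is bounded over compact subsets of $W$. Inequality \eqref{eq:stable} extends by applying it to $\zeta_j\varphi$.
\end{proof}

From now on we take $Z=\sing M$. Near each point outside $\sing M$, the set $\spt\mu$ is then a finite union of smooth properly embedded hypersurfaces. Conversely, if $\spt\mu$ has this form near a point, then a dense open part of $M$ there lies locally in one of these hypersurfaces, so $|A|$ is bounded near the point. Thus $\sing M$ is the singular set in the sense of \cite{HLW}, and it depends only on $|M|$.

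\section{$L^\infty$ estimate of the second fundamental form}\label{sec:eps}

In this section, $C$ depends only on $n$ and $\delta$.

\begin{theorem}[$\varepsilon$-regularity]\label{thm:eps}
There is $\varepsilon=\varepsilon(n,\delta)>0$ such that, for $M\in\cM(U)$ and $B_{2R}(x)\Subset U$,
\[
\int_{B_{2R}(x)}|A|^\alpha<\varepsilon R^{n-\alpha}\quad\Longrightarrow\quad\sup_{B_R(x)}|A|^\alpha\le CR^{-n}\int_{B_{2R}(x)}|A|^\alpha .
\]
\end{theorem}

We work with $u=(|A|^2+t)^{\alpha/2}$ for $t>0$. This function is smooth and positive on $M$, and by \eqref{eq:simons},
\begin{equation}\label{eq:u}
\Delta u\ge-\alpha|A|^2u,\qquad|A|\le u^{1/\alpha}.
\end{equation}

\begin{lemma}\label{lem:energy}
For every Lipschitz function $\phi$ with compact support in $U$,
\begin{equation}\label{eq:energy}
\|\nabla(u\phi)\|_2+\big\||A|u\phi\big\|_2+\|u\phi\|_{2/\alpha}\le C\|u\nabla\phi\|_2<\infty .
\end{equation}
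Moreover, if $B_R(y)\Subset U$ and $0<s<R$, then
\begin{equation}\label{eq:mean}
s^{-n}\int_{B_s(y)}u\le R^{-n}\int_{B_R(y)}u+\int_s^Rr^{1-n}\int_{B_r(y)}|A|^2u\,dr .
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $\phi$ vanishes near $Z$. Integration by parts, \eqref{eq:u} and \eqref{eq:stable} give
\[
\int|\nabla(u\phi)|^2=\int u^2|\nabla\phi|^2-\int\phi^2u\Delta u\le\int u^2|\nabla\phi|^2+\frac\alpha\delta\int|\nabla(u\phi)|^2 .
\]
Since $\alpha<\delta$, this bounds the first term of \eqref{eq:energy}. The other two are bounded by the first, by \eqref{eq:stable} and (F2).

For general $\phi$, note that $u$ is locally square integrable in $U$ by \eqref{eq:morrey}. Apply \eqref{eq:energy} to $\phi\zeta_j$, with $K=\spt\phi$ in Lemma \ref{lem:cutoff}(c). The right side stays bounded, so $\int|A|^2u^2\phi^2<\infty$ by Fatou's lemma. As $\phi$ is arbitrary, $|A|^p$ and hence $u^{p/\alpha}$ are locally integrable in $U$. Therefore
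\[
\int u^2|\nabla\zeta_j|^2\le\Big(\int_{\{\zeta_j<1\}}u^{p/\alpha}\Big)^{2\alpha/p}\Big(\int|\nabla\zeta_j|^p\Big)^{2/p}\longrightarrow0,
\]
and a second use of Fatou's lemma proves \eqref{eq:energy}.

In particular, $u$ and $\nabla u$ are square integrable over $K=\bar B_R(y)$. Apply (F3) to $f=u\zeta_j$. By \eqref{eq:u} and $\|\nabla\zeta_j\|_2\to0$,
\begin{align*}
\int\langle\nabla(u\zeta_j),\nabla w_r\rangle
&=\int\langle\nabla u,\nabla(\zeta_jw_r)\rangle+\int\langle u\nabla w_r-w_r\nabla u,\nabla\zeta_j\rangle\\
&\le r^2\int_{B_r(y)}|A|^2u+o(1),
\end{align*}
uniformly for $r\le R$. Letting $j\to\infty$ gives \eqref{eq:mean}.
\end{proof}

Letting $t\to0$ in \eqref{eq:energy} and using \eqref{eq:morrey}, we obtain for $B_{4r}(y)\Subset U$ the estimate
\begin{equation}\label{eq:Lp}
\int_{B_r(y)}|A|^p\le Cr^{-2}\int_{B_{2r}(y)}|A|^{2\alpha}\le Cr^{-p}\mu(B_{4r}(y)).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:eps}]
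Rescale so that $R=1$, and take $t$ so small that $E:=\int_{B_2(x)}u<\varepsilon$. Fix $q\in M$ with $y=\iota(q)\in B_1(x)$. Write $B_r=B_r(y)$ and $I(r)=r^{-n}\int_{B_r}u$ for $0<r\le1$.

Let $r\le\frac12$. Choose $0\le\chi\le1$ equal to $1$ on $B_r$ and to $0$ outside $B_{2r}$, with $|\nabla\chi|\le\frac1r$. Put $\phi=\chi^{(n+2)/2}$ and $X=\|u\chi^{n/2}\|_2$. By \eqref{eq:energy},
\[
\big\||A|u\phi\big\|_2+\|u\phi\|_{2/\alpha}\le CX/r .
\]
Since $u^2\chi^n=(u\phi)^{\frac{2n}{n+2}}u^{\frac4{n+2}}$, H\"older's inequality with exponents $\frac{n+2}{n-2}$ and $\frac{n+2}{4}$ gives
\[
X^{n+2}\le\|u\phi\|_{2/\alpha}^{\,n}\Big(\int_{B_{2r}}u\Big)^2\le C(X/r)^n\,r^{2n}I(2r)^2 .
\]
As $X$ is finite, $X/r\le Cr^{\frac{n-2}2}I(2r)$. Now use the Cauchy--Schwarz inequality, $|A|\le u^{1/\alpha}$, and $\frac{n-2}2(1+\frac1\alpha)=n-1$:
\[
\int_{B_r}|A|^2u\le\big\||A|u\phi\big\|_2\,\|u\phi\|_{2/\alpha}^{1/\alpha}\le Cr^{n-1}I(2r)^{1+1/\alpha}.
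\]
Substituting this into \eqref{eq:mean} yields, with $C_0=C_0(n,\delta)$,
\begin{equation}\label{eq:riccati}
I(s)\le I(\tfrac12)+C_0\int_s^{1/2}I(2r)^{1+1/\alpha}\,dr\qquad\text{for }0<s\le\tfrac12 .
\end{equation}

Fix $\varepsilon$ so that $C_0(2^{n+1}\varepsilon)^{1/\alpha}\le1$. On $[\frac12,1]$ we have $I\le2^nE$. If $I\le2^{n+1}E$ on $[2s,1]$, then \eqref{eq:riccati} gives
\[
I\le2^nE+\tfrac12C_0(2^{n+1}E)^{1+1/\alpha}\le2^{n+1}E\qquad\text{on }[s,1].
\]
Hence this bound holds on $(0,1]$, and $\omega_nu(q)\le\liminf_{r\to0}I(r)\le2^{n+1}E$. Let $t\to0$.
\end{proof}

\section{Tangent Cone Analysis}\label{sec:cones}

\subsection{Classification of $\delta$-stable cones}

\begin{proposition}\label{prop:cone}
Let $M\in\cM(\R^{n+1})$. Suppose that $|M|$ is a cone with spine $L$ and that $\sing M=L$. Then $\dim L\le n-n_\delta$.
\end{proposition}

\begin{proof}
Put $m=n-\dim L$. Since $L$ has locally finite $\cH^{n-p}$-measure, $m\ge p>2$. The position vector and the vectors of $L$ are tangent to $M$, for otherwise their flows would sweep out an open subset of $\spt\mu$. By properness these flows lift to $M$. They identify $M$ with $\Sigma\times(0,\infty)\times L$, where $\Sigma^{m-1}$ is a closed minimal hypersurface immersed in the unit sphere of $L^\perp$. In the coordinates $(\theta,r,z)$ we have $|A|=|A_\Sigma|/r$. Since $\sing M\ne\emptyset$, we have $A_\Sigma\not\equiv0$.

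Insert $\varphi=f(\theta)\,r^{1-m/2}a(\log r)\,b(z)$ into \eqref{eq:stable}, where $a\in C_c^\infty(\R)$ and $b\in C_c^\infty(L)$ have unit $L^2$ norm. The result is
\[
\int_\Sigma\big(\delta|A_\Sigma|^2f^2-|\nabla f|^2\big)\le\Big(\frac{(m-2)^2}4+\int_\R(a')^2+\int_\R e^{2\lambda}a(\lambda)^2d\lambda\int_L|Db|^2\Big)\int_\Sigma f^2 .
\]
Spreading out first $b$ and then $a$ removes the last two terms in the bracket. Now take $f=(|A_\Sigma|^2+t)^{\delta/2}$. Since $\delta>\frac{n-2}n\ge\frac{m-3}{m-1}$, inequality \eqref{eq:simons} applies on $\Sigma$ with $\beta=\delta$. Multiplying it by $f$ and integrating, we find
\[
\delta(m-1)\int_\Sigma|A_\Sigma|^2(|A_\Sigma|^2+t)^{\delta-1}\le\frac{(m-2)^2}4\int_\Sigma(|A_\Sigma|^2+t)^\delta .
\]
Letting $t\to0$ gives $\delta(m-1)\le\frac{(m-2)^2}4$. Hence $m\ge n_\delta$.
\end{proof}

\subsection{Convergence of the second fundamental form}

\begin{proposition}\label{prop:compact}
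Let $M_k\in\cM(U_k)$, and let $U$ be open. Suppose that each compact $K\subset U$ lies in $U_k$ for large $k$, with $\limsup_k\mu_k(K)<\infty$. Then there is $M\in\cM(U)$ such that, along a subsequence, $|M_k|\to|M|$ in $U$ and $M_k\to M$ smoothly in $U\setminus\sing M$. Along this subsequence, every limit in $U$ of points $x_k\in\sing M_k$ lies in $\sing M$.
\end{proposition}

\begin{proof}
Define measures by $\tau_k(G)=\int_G|A_k|^\alpha$, the integral being taken on $M_k$. Let $K\subset U$ be compact, and let $K'\subset U$ be a compact neighborhood of $K$. By Lemma \ref{lem:cutoff}(a), and by \eqref{eq:Lp} with H\"older's inequality,
\begin{equation}\label{eq:uniform}
\mu_k(B_r(x))\le Cr^n,\qquad\tau_k(G)\le C\mu_k(G)^{1-\alpha/p}
\end{equation}
for large $k$, small $r$, all $x\in K$ and all Borel sets $G\subset K'$. Here $C$ is independent of $k$, $r$, $x$ and $G$. Pass to a subsequence so that $|M_k|\to V$ and $\tau_k\to\tau$ as Radon measures. With $\varepsilon$ from Theorem \ref{thm:eps}, set
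\[
S=\big\{x\in U:\ \tau(\bar B_{2r}(x))\ge\varepsilon r^{n-\alpha}\text{ whenever }\bar B_{2r}(x)\subset U\big\}.
\]
This set is closed in $U$, because $x\mapsto\tau(\bar B_{2r}(x))$ is upper semicontinuous.

\smallskip
\textit{Step 1: the convergence is smooth outside $S$.}
If $x\in U\setminus S$, then for some $r$ we have $\tau_k(\bar B_{2r}(x))<\varepsilon r^{n-\alpha}$ for all large $k$. For these $k$, Theorem \ref{thm:eps} gives $|A_k|\le C/r$ over $B_r(x)$, and so $B_r(x)$ misses $\sing M_k$. By Lemma \ref{lem:remove} and (F4), a subsequence converges smoothly to a proper, two-sided, $\delta$-stable minimal immersion $M\to U\setminus S$. Thus $V=|M|$ and $\tau=|A|^\alpha\mu$ in $U\setminus S$.

\smallskip
\textit{Step 2: the set $S$ is small.}
For small $r$, choose a maximal set of points $x_1,\dots,x_N\in S\cap K$ at mutual distance at least $6r$. The balls $B_{3r}(x_i)$ are disjoint, and each has $\tau_k$-measure at least $\frac12\varepsilon r^{n-\alpha}$ for large $k$. Applying \eqref{eq:uniform} to their union gives
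\[
\tfrac12N\varepsilon r^{n-\alpha}\le C(Nr^n)^{1-\alpha/p},\qquad\text{that is,}\qquad N\le Cr^{p-n}.
\]
The open set $G=\bigcup_iB_{6r}(x_i)$ contains $S\cap K$. By \eqref{eq:uniform} and lower semicontinuity, $\|V\|(G)\le Cr^p$ and $\tau(G)\le Cr^{p-\alpha}$. Letting $r\to0$, we conclude that
\[
\cH^{n-p}(S\cap K)<\infty,\qquad\|V\|(S)=\tau(S)=0 .
\]
Hence $M\in\cM(U)$ with $Z=S$, and the identities $V=|M|$ and $\tau=|A|^\alpha\mu$ hold in all of $U$.

\smallskip
\textit{Step 3: $S=\sing M$.}
We have $\sing M\subset S$ by properness. Conversely, if $|A|$ is bounded over a neighborhood of $x$, then
\[
\tau(\bar B_{2r}(x))=\int_{\bar B_{2r}(x)}|A|^\alpha=O(r^n)=o(r^{n-\alpha})\qquad\text{as }r\to0,
\]
so $x\notin S$. The last assertion of the proposition now follows from Step 1.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:compact} gives a limit $M\in\cM(U)$. With $V=|M|$ and $S=\sing M$, it proves (a), and $V$ is stationary by Lemma \ref{lem:cutoff}(b). For (b), we may assume that $S\ne\emptyset$.

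Call $N\in\cM(\R^{n+1})$ a \textit{singular cone} if $|N|$ is a cone and $0\in\sing N$. Proposition \ref{prop:compact}, applied to dilations, shows that every tangent cone of a member of $\cM$ at a singular point is the varifold of a singular cone. Let $\ell$ be the largest dimension of the spine of a singular cone.

Let $N$ be any singular cone whose spine $L$ has dimension $\ell$. Then $L\subset\sing N$ by translation invariance. There is no other singular point, since by (F5) a tangent cone at such a point would be a singular cone with a larger spine. So $\sing N=L$, and Proposition \ref{prop:cone} gives $\ell\le n-n_\delta$. In particular $n\ge n_\delta$, and $\dim S\le n-n_\delta$ by (F5).

Finally, let $n=n_\delta$. Then $\ell=0$, so every singular cone has singular set $\{0\}$. Suppose that $x_k\in S\setminus\{x\}$ and $x_k\to x\in S$. Dilate $M$ about $x$ by the factors $|x_k-x|^{-1}$. By Proposition \ref{prop:compact}, a subsequence converges to a singular cone with a singular point on the unit sphere. This contradiction shows that $S$ is discrete.
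\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bernstein}]
The function $\frac{(m-2)^2}{4(m-1)}$ increases for $m\ge2$, so $n<n_\delta$. By Theorem \ref{thm:main}, every sequence of hypersurfaces as in the first assertion subconverges smoothly in $B_4(0)$. This proves the curvature bound. A complete minimal immersion with the stated area growth is proper, because intrinsic unit balls have area bounded below. The rescaled estimate then gives $|A|\le C/R$ over $B_{R/4}(0)$ for every $R$, so $A\equiv0$.
\end{proof}

\end{document}
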